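# Non-abelian extensions of Lie groups via wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Neeb's theorem on extensions of a Lie group $G$ by a Lie group $N$, both modeled on locally convex spaces. The extensions inducing a given strongly smooth outer action $S$ are obstructed by a class in $H^3_{ss}(G,Z(N))_S$, and if this class vanishes, they form a principal homogeneous space of $H^2_{ss}(G,Z(N))_S$. The main point is that $S$ defines a copy of $N$ in the wreath product $N^G\rtimes G$, and that the algebraic part of the theorem can be read off from the normalizer of this subgroup. No Lie group structure on $Z(N)$ is required.

Keywords: Lie group extension, smooth outer action, obstruction class, wreath product

## Introduction

This note is concerned with the main theorem of Neeb's paper [Ne07], which carries the extension theory of Eilenberg and MacLane over to infinite-dimensional Lie groups. Given an extension $N\hookrightarrow E\twoheadrightarrow G$ and a section $\sigma$ which is smooth near $\mathbf 1$, the relations
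$$\sigma(g)\,n=S(g)(n)\,\sigma(g),\qquad \omega(g,g')\,\sigma(gg')=\sigma(g)\sigma(g') \tag{$\dagger$}$$
define a smooth outer action $S$ and a cochain $\omega$. The class $[S]$ does not depend on $\sigma$, and the theorem describes the set $\operatorname{Ext}(G,N)_{[S]}$ of extension classes with prescribed $[S]$:

1. If $\operatorname{Ext}(G,N)_{[S]}$ is not empty, then $H^2_{ss}(G,Z(N))_S$ acts simply transitively on it.
2. A strongly smooth outer action $S$ has a characteristic class $\chi_{ss}(S)\in H^3_{ss}(G,Z(N))_S$, depending only on $[S]$, which is trivial exactly when $\operatorname{Ext}(G,N)_{[S]}\neq\emptyset$.
3. For connected $G$, the same holds for every smooth outer action, with a class $\chi_s(S)\in H^3_s(G,Z(N))_S$.

These are Theorem II.12, Corollary II.13 and Theorem II.17 of [Ne07], together with Lemma I.10(6). We prove them in full generality, starting from the definitions.

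The proof in [Ne07] rests on calculations with non-commuting cochains. They show that the defect $d_S\omega$ is central, that it is a $3$-cocycle, and that it is unchanged when $S$ moves in its class. Further calculations give associativity, inversion and conjugation for a twisted product on $N\times G$.

In Section I we replace all of these by one observation. Whether or not an extension exists, the elements
$$j(n)=S(\cdot)(n),\qquad \tau(g)=\omega(\cdot,g)\,g$$
of the group $N^G\rtimes G$ satisfy $(\dagger)$, except for an extra factor $d_S\omega(\cdot,g,g')$ in the second relation. This factor centralizes $j(N)$, so its values are central. Modulo $j(N)$ it is the inverse of the factor set of $\tau$, so it is a cocycle. A change of $S$ is a conjugation, which fixes it. If it is trivial, then $j(N)\tau(G)$ is a subgroup, and this is the required extension. In Section II we write down an atlas for this subgroup and deduce the theorem.

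For abstract groups the theorem is due to Eilenberg and MacLane ([EML47b]; see also [MacL63, §IV.8]), and conceptual proofs are known in that case. The obstruction can be viewed as the associator of a loop ([EML47c]) or of a $2$-group ([BS06]), once such a structure has been set up. It can also be obtained from free crossed modules, following Turing and Huebschmann ([Tu38], [Hu24, §4]). A comparison with the standard resolution is then needed to recover the cochains, on which the smoothness conditions are imposed. The argument below needs only a semidirect product and yields these cochains directly. For Lie groups, the later accounts known to us ([Wa11, App. B], [MW16]) work with the factor systems of [Ne07].

Our ingredients are classical. If the extension exists, then $n\sigma(g)\mapsto j(n)\tau(g)$ is the embedding of Kaloujnine and Krasner ([KK51]). Related uses of wreath products in extension theory appear in [Ho78] and [St10]. Reading a $3$-cocycle as a function-valued $2$-cocycle is dimension shifting ([EML47a]). What we have not seen elsewhere is the use of the Kaloujnine–Krasner formulas, before an extension is known to exist, to produce both the obstruction and the extension. The atlas in Section II is a direct version of the usual construction of a Lie group from local data ([Bou89, Ch. III, §1.9]). The definitions, formula (1.4), the semigroup argument for connected $G$ and the final passage to cohomology classes follow [Ne07].

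## I. Outer actions and their characteristic classes

After fixing the terminology, we derive in this section all the algebraic facts that the theorem requires. Throughout, $G$ and $N$ are Lie groups modeled on locally convex spaces, $Z:=Z(N)$, $\operatorname{Aut}(N)$ is the group of Lie group automorphisms of $N$, and $c_n$ is conjugation by $n$.

### Locally smooth cochains

**Definition I.1.** Let $C^p_s(G,N)$ be the set of maps $G^p\to N$ which are smooth near the identity and take the value $\mathbf 1$ whenever one argument is $\mathbf 1$. The subset $C^2_{ss}(G,N)\subseteq C^2_s(G,N)$ consists of those $\omega$ for which each of the maps
$$\omega_g(x):=\omega(g,x)\,\omega(gxg^{-1},g)^{-1},\qquad g\in G,$$
is smooth near $x=\mathbf 1$. The cochains with values in $Z$ form abelian groups $C^p_s(G,Z)$ and $C^2_{ss}(G,Z)$. Their smoothness is always understood as that of maps into $N$.

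**Definition I.2.** Let $S\colon G\to\operatorname{Aut}(N)$ be a map with $S(\mathbf 1)=\operatorname{id}_N$, such that $(g,n)\mapsto S(g)(n)$ is smooth on $U\times N$ for some open identity neighborhood $U$. We call $\omega\in C^2_s(G,N)$ *admissible* for $S$ if
$$S(x)S(g)=c_{\omega(x,g)}S(xg)\qquad\text{for } x,g\in G. \tag{1.1}$$
The map $S$ is a *smooth outer action* if it has an admissible cochain, and it is *strongly smooth* if it has one in $C^2_{ss}(G,N)$.

For any $\omega\in C^2_s(G,N)$ and $h\in C^1_s(G,N)$ we put
$$d_S\omega(x,g,g'):=S(x)\big(\omega(g,g')\big)\,\omega(x,gg')\,\omega(xg,g')^{-1}\,\omega(x,g)^{-1}, \tag{1.2}$$
$$(h.S)(x):=c_{h(x)}S(x),\qquad (h*_S\omega)(x,g):=h(x)\,S(x)\big(h(g)\big)\,\omega(x,g)\,h(xg)^{-1}. \tag{1.3}$$
The *class* of $S$ is the orbit $[S]:=\{h.S: h\in C^1_s(G,N)\}$.

These formulas show that $d_S\omega\in C^3_s(G,N)$ and $h*_S\omega\in C^2_s(G,N)$. For $y:=gxg^{-1}$ we have $gx=yg$, hence
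$$(h*_S\omega)_g(x)=h(g)\,S(g)\big(h(x)\big)\,\omega_g(x)\,S(y)\big(h(g)\big)^{-1}h(y)^{-1}. \tag{1.4}$$
Therefore $\omega\mapsto h*_S\omega$ preserves $C^2_{ss}(G,N)$.

**Definition I.3.** By (1.1), a smooth outer action makes $Z$ a $G$-module via $g.z:=S(g)(z)$, and this module depends only on $[S]$. The usual differential $d$ of group cohomology maps $C^p_s(G,Z)$ into $C^{p+1}_s(G,Z)$. We denote its kernel by $Z^p_s(G,Z)$. For $Z$-valued cochains $\beta$ and $h$, moving central factors to the front gives
$$d_S(\beta\omega)=d\beta\cdot d_S\omega,\qquad (\beta\omega)_g=\beta_g\,\omega_g,\qquad h*_S\omega=dh\cdot\omega. \tag{1.5}$$
In particular, $dh=h*_S\mathbf 1$ lies in $Z^2_{ss}(G,Z):=Z^2_s(G,Z)\cap C^2_{ss}(G,Z)$. We may thus define
$$H^2_{ss}(G,Z)_S:=\frac{Z^2_{ss}(G,Z)}{dC^1_s(G,Z)},\qquad H^3_{ss}(G,Z)_S:=\frac{Z^3_s(G,Z)}{dC^2_{ss}(G,Z)},\qquad H^3_s(G,Z)_S:=\frac{Z^3_s(G,Z)}{dC^2_s(G,Z)}.$$

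### The wreath product

Let $N^G$ be the group of all maps $G\to N$ under pointwise multiplication. We form the abstract group
$$W:=N^G\rtimes G,\qquad (gfg^{-1})(x)=f(xg)\quad\text{for } f\in N^G,\ g,x\in G.$$
To $S$ and $\omega\in C^2_s(G,N)$ we attach the elements
$$j(n):=S(\cdot)(n)\in N^G,\qquad \tau(g):=\omega(\cdot,g)\,g\in W,\qquad \kappa(g,g'):=d_S\omega(\cdot,g,g')\in N^G.$$
Then $\tau(\mathbf 1)=\mathbf 1$, and $j\colon N\to W$ is a homomorphism. It is injective because $j(n)(\mathbf 1)=n$.

**Lemma I.4.**

(a) *The cochain $\omega$ is admissible if and only if $\tau(g)\,j(n)=j\big(S(g)(n)\big)\,\tau(g)$ for all $g\in G$ and $n\in N$.*

(b) *For all $g,g'\in G$ we have $j\big(\omega(g,g')\big)\,\tau(gg')=\kappa(g,g')\,\tau(g)\tau(g')$.*

(c) *For $h\in C^1_s(G,N)\subseteq N^G$, the maps attached to $h.S$ and $h*_S\omega$ are*
$$j'(n)=h\,j(n)\,h^{-1},\qquad \tau'(g)=h\,j\big(h(g)\big)\tau(g)\,h^{-1}.$$

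**Proof.** In each equation both sides have the same $G$-component, so we compare the $N^G$-components at a point $x\in G$. For (a) and (b) we get
$$\omega(x,g)\cdot S(xg)(n)=S(x)S(g)(n)\cdot\omega(x,g),$$
$$S(x)\big(\omega(g,g')\big)\,\omega(x,gg')=d_S\omega(x,g,g')\,\omega(x,g)\,\omega(xg,g'),$$
which are (1.1) and (1.2). For (c) we get the two formulas (1.3). ∎

**Proposition I.5.** *Let $\omega$ be admissible for $S$.*

(1) $d_S\omega\in Z^3_s(G,Z)$.

(2) *For $h\in C^1_s(G,N)$, the cochain $\omega':=h*_S\omega$ is admissible for $S':=h.S$, and $d_{S'}\omega'=d_S\omega$.*

(3) *If $d_S\omega=\mathbf 1$, then $E_\omega:=j(N)\tau(G)$ is a subgroup of $W$. It is an extension of the abstract group $G$ by $j(N)\cong N$, and its section $\tau$ satisfies $(\dagger)$.*

**Proof.** Let $\Gamma$ be the normalizer of $j(N)$ in $W$. It contains $\tau(g)$ by Lemma I.4(a), and we write $t(g)$ for the image of $\tau(g)$ in $\Gamma/j(N)$. The group
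$$A:=\{a\colon G\to Z\ :\ a(\mathbf 1)=\mathbf 1\}$$
is central in $N^G$ and meets $j(N)$ trivially. We may therefore regard it as a subgroup of $\Gamma/j(N)$.

(1) By Lemma I.4(a), conjugation by $j(\omega(g,g'))\tau(gg')$ induces $c_{\omega(g,g')}S(gg')$ on $j(N)\cong N$, and conjugation by $\tau(g)\tau(g')$ induces $S(g)S(g')$. These automorphisms agree, so $\kappa(g,g')$ centralizes $j(N)$ by Lemma I.4(b). Its value at $x$ thus commutes with $S(x)(N)=N$. Its value at $\mathbf 1$ is $\mathbf 1$. Hence $\kappa(g,g')\in A$, and in $\Gamma/j(N)$ Lemma I.4(b) reads
$$t(gg')=\kappa(g,g')\,t(g)\,t(g'). \tag{1.6}$$

For $a\in A$ we have $\tau(g)a\tau(g)^{-1}=a(\cdot\,g)$. Multiplying by $j(a(g))^{-1}$, we see that $t(g)\,a\,t(g)^{-1}$ is the element ${}^g a$ of $A$ given by
$$({}^g a)(x)=a(xg)\,\big(x.a(g)\big)^{-1}.$$
Expanding $t((gg')g'')=t(g(g'g''))$ by (1.6) now yields
$$\kappa(gg',g'')\,\kappa(g,g')=\kappa(g,g'g'')\cdot{}^g\kappa(g',g'')\qquad\text{in } A.$$
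We evaluate at $x$, put $k:=d_S\omega$ and write $Z$ additively:
$$k(x,gg',g'')+k(x,g,g')=k(x,g,g'g'')+k(xg,g',g'')-x.k(g,g',g'').$$
This is the equation $dk(x,g,g',g'')=0$.

(2) By Lemma I.4(c) and (a),
$$\tau'(g)j'(n)\tau'(g)^{-1}=h\,j\big(c_{h(g)}S(g)(n)\big)\,h^{-1}=j'\big(S'(g)(n)\big),$$
so $\omega'$ is admissible for $S'$. Let $\Gamma'$, $t'$ and $\kappa'$ belong to $(S',\omega')$. By Lemma I.4(c), conjugation by $h$ induces an isomorphism $\Gamma/j(N)\to\Gamma'/j'(N)$ which takes $t(g)$ to $t'(g)$. It fixes $A$ pointwise, so (1.6), applied to both pairs, gives $\kappa'=\kappa$.

(3) If $d_S\omega=\mathbf 1$, then $t$ is a homomorphism by (1.6), and $E_\omega$ is the inverse image in $\Gamma$ of the subgroup $t(G)$. The projection $W\to G$ sends $j(n)\tau(g)$ to $g$, so it maps $E_\omega$ onto $G$ with kernel $j(N)$. The relations $(\dagger)$ are Lemma I.4(a) and (b). ∎

**Definition I.6.** Let $\omega$ be admissible for $S$. Since (1.1) determines the values of $\omega$ up to central factors, the admissible cochains are exactly the products $\beta\omega$ with $\beta\in C^2_s(G,Z)$. If $\omega\in C^2_{ss}(G,N)$, then (1.5) shows that $\beta\omega\in C^2_{ss}(G,N)$ if and only if $\beta\in C^2_{ss}(G,Z)$. We define the *characteristic classes*
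$$\chi_s(S):=[d_S\omega]\in H^3_s(G,Z)_S,\qquad \chi_{ss}(S):=[d_S\omega]\in H^3_{ss}(G,Z)_S,$$
the second one for strongly smooth $S$ and $\omega\in C^2_{ss}(G,N)$. By (1.5) they are independent of $\omega$. By Proposition I.5(2) and (1.4), these classes, as well as strong smoothness itself, depend only on $[S]$.

## II. Existence and classification of Lie group extensions

It remains to make the groups $E_\omega$ into Lie groups and to compare them with arbitrary extensions. All sections are assumed to map $\mathbf 1$ to $\mathbf 1$.

### Sections and charts

**Definition II.1.** A *Lie group extension* of $G$ by $N$ is an exact sequence $N\hookrightarrow E\xrightarrow{\,q\,}G$ of Lie groups in which $q$ is a smooth principal $N$-bundle. Thus $q$ has sections which are *locally smooth*, that is, smooth on an open identity neighborhood $U$. For any such section $\sigma$, the map $(n,x)\mapsto n\sigma(x)$ is a diffeomorphism $N\times U\to q^{-1}(U)$. An *equivalence* of extensions is a morphism of Lie groups inducing the identity on $N$ and on $G$.

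**Remark II.2.** (a) A section $\sigma$ of an extension of abstract groups determines maps $S$ and $\omega$ by $(\dagger)$. We call $(S,\omega)$ the *pair of $\sigma$*. From $(\dagger)$ we obtain (1.1) and
$$n\sigma(x)\cdot m\sigma(y)=n\,S(x)(m)\,\omega(x,y)\,\sigma(xy), \tag{2.1}$$
$$\sigma(g)\sigma(x)=\omega_g(x)\,\sigma(gxg^{-1})\,\sigma(g). \tag{2.2}$$
By (2.1), the two bracketings of $\sigma(x)\sigma(g)\sigma(g')$ give $d_S\omega=\mathbf 1$, and the section $h\sigma$ has the pair $(h.S,\,h*_S\omega)$.

(b) Let $\sigma$ be a locally smooth section of a Lie group extension. Then $S$ is a smooth outer action, and $\omega\in C^2_{ss}(G,N)$ by (2.2). The locally smooth sections are the maps $h\sigma$ with $h\in C^1_s(G,N)$, so their outer actions fill out exactly the class $[S]$.

(c) An equivalence takes a locally smooth section to a locally smooth section with the same pair. Conversely, suppose that two Lie group extensions have locally smooth sections $\sigma$ and $\sigma'$ with the same pair. Then $n\sigma(g)\mapsto n\sigma'(g)$ is a group isomorphism by (2.1) and a diffeomorphism near $\mathbf 1$, hence an equivalence.

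In particular, $[S]$ is an invariant of the equivalence class of an extension. We write $\operatorname{Ext}(G,N)_{[S]}$ for the set of equivalence classes with invariant $[S]$.

**Proposition II.3.** *Let $\omega$ be admissible for $S$ with $d_S\omega=\mathbf 1$. Suppose that $\omega\in C^2_{ss}(G,N)$ or that $G$ is connected. Then $E_\omega$ can be made into a Lie group extension of $G$ by $N$ for which $\tau$ is a locally smooth section with pair $(S,\omega)$.*

**Proof.** We write $q\colon E\to G$ for the projection of $E:=E_\omega$ and identify $N$ with $j(N)$. By Proposition I.5(3), formulas (2.1) and (2.2) hold for $\tau$. Choose open identity neighborhoods $U$ and $V=V^{-1}$ in $G$ such that $VV\subseteq U$, $S$ is smooth on $U\times N$, and $\omega$ is smooth on $U\times U$.

*The atlas.* For $a\in E$ consider the bijection
$$\varphi_a\colon N\times V\to q^{-1}\big(Vq(a)\big),\qquad (n,x)\mapsto n\,\tau(x)\,a.$$
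If the images of $\varphi_a$ and $\varphi_b$ meet, then $ab^{-1}=m\tau(y)$ with $m\in N$ and $y\in VV\subseteq U$. By (2.1),
$$\varphi_b^{-1}\varphi_a(n,x)=\big(n\,S(x)(m)\,\omega(x,y),\,xy\big)$$
on the open set $N\times(V\cap Vy^{-1})$, and this map is smooth. The maps $\varphi_a$ commute with left multiplication by $N$, so they make $E$ a smooth principal $N$-bundle over $G$. It is Hausdorff because $G$ and $N$ are. The inclusion of $N$ and the restriction $\tau|_V$ are smooth. All right translations are smooth because $\varphi_a(n,x)\,b=\varphi_{ab}(n,x)$. Finally, (2.1) shows that multiplication is smooth on
$$\{(a,b): q(a),\,q(b),\,q(ab)\in V\},$$
which is an open neighborhood of $q^{-1}(V)\times\{\mathbf 1\}$.

*Left translations.* Let $M$ be the semigroup of all $a\in E$ whose left translation is smooth. Left and right translations commute, so $a\in M$ as soon as its left translation is smooth near $\mathbf 1$. Hence $q^{-1}(V)\subseteq M$.

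If $G$ is connected, then $G=\bigcup_r V^r$, and therefore $M=E$. If $\omega\in C^2_{ss}(G,N)$, then (2.2) gives
$$\tau(g)\,\varphi_{\mathbf 1}(n,x)=\varphi_{\tau(g)}\big(S(g)(n)\,\omega_g(x),\ gxg^{-1}\big)$$
for $x$ near $\mathbf 1$. Thus $\tau(G)\subseteq M$, and again $M=E$.

*The group operations.* All translations are now diffeomorphisms. The identity $(au)(vb)=a(uv)b$ transports the smoothness of multiplication from a neighborhood of $(\mathbf 1,\mathbf 1)$ to a neighborhood of any $(a,b)$. Inversion is smooth on $q^{-1}(V)$ because
$$\big(n\tau(x)\big)^{-1}=\tau(x^{-1})\,\big(n\,\omega(x,x^{-1})\big)^{-1},$$
and it is smooth everywhere because $(ua)^{-1}=a^{-1}u^{-1}$. ∎

In the coordinates $(n,g)\mapsto j(n)\tau(g)$, the Lie group $E_\omega$ is the one denoted $N\times_{(S,\omega)}G$ in [Ne07].

### The main results

For a smooth outer action $S$ we put
$$\Omega_S:=\{\omega\in C^2_{ss}(G,N):\ \omega \text{ is admissible for } S,\ \ d_S\omega=\mathbf 1\}.$$

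**Theorem II.4.** *Let $S$ be a smooth outer action of $G$ on $N$. Then the map*
$$\Omega_S\to\operatorname{Ext}(G,N)_{[S]},\qquad \omega\mapsto[E_\omega],$$
*is surjective. For each $\omega\in\Omega_S$ we have $\Omega_S=Z^2_{ss}(G,Z)\cdot\omega$. For $\omega,\omega'\in\Omega_S$, the extensions $E_\omega$ and $E_{\omega'}$ are equivalent if and only if $\omega'\omega^{-1}\in dC^1_s(G,Z)$.*

**Proof.** The map is defined by Proposition II.3. By Remark II.2(a) and (b), an extension with invariant $[S]$ has a locally smooth section whose pair is $(S,\omega)$ for some $\omega\in\Omega_S$. It is equivalent to $E_\omega$ by Remark II.2(c).

Let $\omega\in\Omega_S$. As noted in Definition I.6, the admissible cochains in $C^2_{ss}(G,N)$ are the products $\beta\omega$ with $\beta\in C^2_{ss}(G,Z)$. Since $d_S(\beta\omega)=d\beta$ by (1.5), the second assertion follows.

By Remark II.2, $E_\omega$ and $E_{\omega'}$ are equivalent if and only if some section $g\mapsto j(h(g))\tau(g)$ of $E_\omega$, with $h\in C^1_s(G,N)$, has the pair $(S,\omega')$. This means that $h.S=S$ and $h*_S\omega=\omega'$. The first condition says that $h$ has values in $Z$, and by (1.5) the second then says that $\omega'=dh\cdot\omega$. ∎

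**Corollary II.5.** *If $\operatorname{Ext}(G,N)_{[S]}\ne\emptyset$, then $[\beta].[E_\omega]:=[E_{\beta\omega}]$ defines a simply transitive action of $H^2_{ss}(G,Z)_S$ on this set.* ∎

**Theorem II.6.** *For a smooth outer action $S$ of $G$ on $N$,*
$$\operatorname{Ext}(G,N)_{[S]}\neq\emptyset\quad\Longleftrightarrow\quad S\text{ is strongly smooth and }\chi_{ss}(S)=\mathbf 1.$$
*If $G$ is connected, these conditions are also equivalent to $\chi_s(S)=\mathbf 1$.*

**Proof.** If an extension exists, then $\Omega_S\ne\emptyset$ by Theorem II.4. Hence $S$ is strongly smooth and both characteristic classes are trivial.

Conversely, let $S$ be strongly smooth with $\chi_{ss}(S)=\mathbf 1$. Then $d_S\omega=d\beta$ for an admissible $\omega\in C^2_{ss}(G,N)$ and some $\beta\in C^2_{ss}(G,Z)$. By (1.5), $\beta^{-1}\omega\in\Omega_S$, so $E_{\beta^{-1}\omega}$ is a Lie group extension with invariant $[S]$.

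If $G$ is connected and $\chi_s(S)=\mathbf 1$, the same correction with $\omega\in C^2_s(G,N)$ and $\beta\in C^2_s(G,Z)$ gives an admissible cochain with $d_S(\beta^{-1}\omega)=\mathbf 1$. The connected case of Proposition II.3 provides the extension. ∎
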